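\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{bw}{Theorem (Barton--Ward)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the Barton--Ward theorem]{A short proof of the Barton--Ward theorem on harmonic measure distribution functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barton and Ward gave sufficient conditions for a function to be the harmonic measure distribution function of a unique bounded, simply connected, circularly symmetric domain. We give a short proof of their theorem, under weaker hypotheses. The only possible Riemann map is explicit, and a single integral inequality decides whether it maps the disk conformally onto such a domain. Their main existence result then follows from a calculus estimate. An independent final section proves their uniqueness conjecture for symmetric domains of arbitrary connectivity.
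\end{abstract}

\maketitle

\section{Introduction}

For a bounded plane domain $\Omega$ containing $0$, let $\omega_\Omega$ be harmonic measure at $0$, that is, the exit distribution of Brownian motion started at $0$. The \emph{harmonic measure distribution function} of $\Omega$ is
\[
h_\Omega(r)=\omega_\Omega(\{|w|\le r\}).
\]
As in \cite{BW}, we call $\Omega$ \emph{symmetric} if it contains $0$, is invariant under conjugation, and for every $r>0$ the set $\{|w|=r\}\setminus\Omega$ is either empty or a connected set containing $r$. Equivalently, $0\in\Omega$ and
\begin{equation}\label{sym}
w\in\Omega,\quad |w'|=|w|,\quad \re w'\le\re w\qquad\Longrightarrow\qquad w'\in\Omega .
\end{equation}

Fix $0<\mu<M$. Call $f$ \emph{admissible} if it is nondecreasing and right-continuous, equals $0$ on $(0,\mu)$, and equals $1$ on $[M,\infty)$. Put
\[
m=\frac{M-\mu}{\mu},\qquad \beta=f(\mu),\qquad
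\alpha=(M-\mu)\inf_{\mu\le r<r'\le M}\frac{f(r')-f(r)}{r'-r}\in[0,1].
\]

\subsection*{The known theorem}
The main theorem of Barton and Ward \cite[Theorem~1.1]{BW} says that if $\alpha,\beta>0$ and $m$ is small enough, then $f=h_\Omega$ for an essentially unique bounded symmetric domain, which is simply connected. Its full form \cite[Theorem~6.6]{BW} also allows a second, technical hypothesis, for which we need some notation.

Given $n$, let $r_k=\mu+k(M-\mu)/n$ for $0\le k\le n$, and let $f_n$ be the admissible step function equal to $f(r_k)$ on $[r_k,r_{k+1})$. Let
\[
X_n=B(0,M)\setminus\bigcup_{k=0}^{n-1}\{r_ke^{it}:|t|\le\psi_k\},\qquad 0\le\psi_k<\pi,
\]
be a domain with $h_{X_n}=f_n$, and put $\psi_n=\pi$. (Such domains exist by \cite[Theorem~2]{SW}; this serves only to give the hypothesis a meaning.) Given a number $\kappa_n$, let $\sigma_n$ be the number of $k$ with $\psi_k\le\kappa_n$.

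\begin{bw}
Let $f$ be admissible with $\alpha>0$. Assume one of the following.
\begin{enumerate}
\item[(A)] $\beta>0$ and $m<\min(m_1,m_2,m_3)$, where $m_1=1/(e-1)$, $m_2=\pi^2/(8\log\frac{256}{\pi\alpha})$, and $m_3>0$ solves
\[
\tfrac2\pi m_3\bigl(2\log(1+1/m_3)+\pi^2\bigr)+\tfrac4\pi m_3\log\tfrac{256}{\pi\alpha}=\pi\beta .
\]
\item[(B)] For some sequence $\kappa_n\to0$, we have $n\exp(-\pi n\kappa_n/(2m))\to0$ and $\sigma_n/\sqrt n\to0$.
\end{enumerate}
Then $f=h_\Omega$ for a bounded, simply connected, symmetric domain $\Omega$ with locally connected complement. Up to polar sets (sets of capacity zero), $\Omega$ is the only bounded symmetric domain with $h_\Omega=f$.
\end{bw}

The only proof I know of is the original one. It inserts gates into the domains $X_n$ and passes to a limit. It needs an extremal length estimate, an induction over scales to control the $\psi_k$, a lower bound for $\psi_0$, a proof of uniform local connectivity, compactness and convergence theorems, and a proof that the limit is symmetric.

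\subsection*{What is new}
We avoid all of these steps and prove a stronger statement.

\begin{theorem}\label{main}
Let $f$ be admissible with $\alpha>0$. All the conclusions of the Barton--Ward theorem hold under either of the following hypotheses.
\begin{enumerate}
\item[(a)] $m\log(4e/\alpha)\le\pi^2\beta/2$.
\item[(b)] For some sequence $\kappa_n$, we have $n\kappa_n\to\infty$ and $\sigma_n/n\to0$.
\end{enumerate}
\end{theorem}

Hypothesis (A) gives $m\log\frac{256}{\pi\alpha}<\pi^2\beta/4$, which implies (a). Clearly (B) implies (b). For $\alpha=\beta=\frac12$, as in \cite[Example~1.2]{BW}, the permitted range grows from $m<0.0992\ldots$ to $m\le0.801\ldots$\,.

The proof rests on an exact criterion. For $0<\theta<\pi$ put
\[
P_f(\theta)=\frac1\pi\int_\mu^M\log\left|\frac{\sin\frac12(\theta+\pi f(r))}{\sin\frac12(\theta-\pi f(r))}\right|\frac{dr}{r}.
\]
The integrand takes values in $[0,\infty]$.

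\begin{theorem}\label{crit}
An admissible $f$ equals $h_\Omega$ for some bounded, simply connected, symmetric domain $\Omega$ if and only if
\begin{equation}\label{C}
P_f(\theta)\le\theta\qquad\text{for all }0<\theta<\pi .
\end{equation}
In that case $\Omega$ is unique: it is the image of the unit disk $\D$ under the map $\Phi_f$ in \eqref{Phi} below.
\end{theorem}

Theorem~\ref{crit} is proved in Section~\ref{s:crit} and Theorem~\ref{main} in Section~\ref{s:main}. Existence in \cite[Theorem~1.1]{BW} needs only \S\S\ref{s:map}, \ref{s:suff} and \ref{s:a}. Section~\ref{s:conj}, which is not used elsewhere, proves \cite[Conjecture~6.1]{BW}.

\subsection*{Sources of the ideas}
Gross \cite{G} solved a planar Skorokhod embedding problem by placing a quantile function on the unit circle and proving univalence with the argument principle. The kernel in $P_f$ also appears in his paper. Following a suggestion of Mariano and Panzo \cite{MP}, Markowsky and McDonald \cite{MM} exponentiated his construction, and $\Phi_f$ is their map written in the disk. It need not be injective, and their theorem realizes $f$ by a stopping time, which need not be the exit time of a domain. Our contribution is the criterion \eqref{C} and its verification under (a) and (b).

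The monotonicity property proved in \S\ref{s:nec} goes back to Jenkins \cite{J}; we include a proof by the standard reflection method. Recovering the Riemann map from its boundary modulus is also how \cite{BW} proves uniqueness.

\subsection*{Standard facts}
Besides basic function theory and the strong Markov property, the proofs of Theorems~\ref{main} and~\ref{crit} use the following textbook facts.
\begin{enumerate}
\item[(F1)] If $\Phi$ maps $\D$ conformally onto a bounded domain $\Omega$ and $\Phi(0)=0$, then $\omega_\Omega$ is the image of $dt/2\pi$ under the radial limits of $\Phi$ \cite{GM}. If $\Phi$ extends continuously to $\overline\D$, then $\C\setminus\Omega$ is locally connected \cite[Theorem~2.1]{P}.
\item[(F2)] A function holomorphic near a closed disk and injective on its boundary maps the open disk conformally onto the inside of the image curve. (This is Darboux's consequence of the argument principle.)
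\item[(F3)] For a bounded domain $D\ni0$, the part of $\partial D$ outside the support of $\omega_D$ is polar. (It consists of irregular points, so this is Kellogg's theorem.) Removing a relatively closed polar set from a domain leaves it connected and does not change harmonic measure. See \cite[Chapters~3 and~4]{R}.
\end{enumerate}

\section{Proof of the criterion}\label{s:crit}

\subsection{The map}\label{s:map}
For $0<t<\pi$ let
\begin{equation}\label{q}
q(t)=\log\min\{r:\pi f(r)\ge t\}=\log\mu+\int_\mu^M\mathbf 1_{\{\pi f(r)<t\}}\,\frac{dr}r .
\end{equation}
Up to null sets, $e^q$ is the unique nondecreasing function on $(0,\pi)$ whose distribution function with respect to $dt/\pi$ is $f$. Let $F$ be the holomorphic function on $\D$ such that $F(0)$ is real and $\re F$ is the Poisson integral of $q(|t|)$. Define
\begin{equation}\label{Phi}
\Phi_f(z)=ze^{F(z)} .
\end{equation}
This function is bounded, has real Taylor coefficients, and has boundary modulus $e^{q(|t|)}$ almost everywhere.

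Write $a=a(r)=\pi f(r)$. For $n\ge1$, the $n$th cosine coefficient of the indicator of $\{a<|t|<\pi\}$ is $-2\sin(na)/(\pi n)$. Hence \eqref{q} gives
\[
F(z)-F(0)=-\frac2\pi\int_\mu^M\sum_{n\ge1}\frac{\sin na}{n}z^n\,\frac{dr}r
=\frac1{\pi i}\int_\mu^M\log\frac{1-ze^{ia}}{1-ze^{-ia}}\,\frac{dr}r .
\]
Let $z=\rho e^{i\theta}$ with $0<\rho<1$ and $0<\theta<\pi$. Taking imaginary parts gives the first formula below, and differentiating gives the second:
\begin{align}
-\im F(z)&=\frac1{2\pi}\int_\mu^M\log\Bigl(1+\frac{4\sin\theta\sin a}{\rho+\rho^{-1}-2\cos(\theta-a)}\Bigr)\frac{dr}r,\label{arg}\\
\partial_\theta\log|\Phi_f(z)|=-\im\bigl(zF'(z)\bigr)&=\frac2\pi\int_\mu^M\im\frac{\sin a}{z+z^{-1}-2\cos a}\,\frac{dr}r.\label{mod}
\end{align}
By monotone convergence, \eqref{arg} increases from $0$ to $P_f(\theta)$ as $\rho$ increases from $0$ to $1$.

\subsection{Sufficiency}\label{s:suff}
Assume \eqref{C}. If $f$ takes only the values $0$ and $1$, a disk centered at $0$ is the required domain. Otherwise $\sin a>0$ on an interval of values of $r$. Then \eqref{arg} is strictly increasing in $\rho$, so
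\[
0\le\theta-P_f(\theta)<\theta+\im F(z)<\theta<\pi .
\]
Since $\theta+\im F(z)$ is an argument of $\Phi_f(z)$, the upper half-disk is mapped into the upper half-plane. Also \eqref{mod} is positive, because $\im(z+z^{-1})<0$.

Thus $\Phi_f$ maps the upper half of the circle $|z|=\rho$ to an arc in the upper half-plane along which the modulus strictly increases. The arc runs from a point $b>0$ to a point $-c<0$, and the lower half of the circle goes to its mirror image. So $\Phi_f$ is injective on the circle. By (F2) it maps $B(0,\rho)$ conformally onto the inside $\Omega_\rho$ of the image curve.

The domain $\Omega_\rho$ lies between $B(0,b)$ and $B(0,c)$, contains $(-c,0)$, and misses $[b,\infty)$. For $b\le r<c$, the circle $|w|=r$ meets the curve in one pair of conjugate points, which coincide if $r=b$. It therefore meets $\Omega_\rho$ in the open arc through $-r$ between these points. So $\Omega_\rho$ satisfies \eqref{sym}.

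As $\rho<1$ is arbitrary, $\Phi_f$ is injective on $\D$, and $\Omega=\Phi_f(\D)=\bigcup_\rho\Omega_\rho$ is bounded, simply connected and symmetric. By (F1), $h_\Omega$ is the distribution function of $e^q$, which is $f$.

\subsection{Necessity and uniqueness}\label{s:nec}
Let $\Omega$ be bounded, simply connected and symmetric, with $h_\Omega=f$. Let $\Phi:\D\to\Omega$ be the Riemann map with $\Phi(0)=0$ and $\Phi'(0)>0$, and let $\Psi=\Phi^{-1}$. Both maps commute with conjugation. Being injective, they preserve the sign of the imaginary part.

Fix $0<\gamma<\pi$ and let $H$ be the half-plane $\{re^{it}:r>0,\ \gamma-\pi<t<\gamma\}$. For these $t$ we have $\cos(t-2\gamma)<\cos t$. So by \eqref{sym} the function
\[
R(w)=\Psi(e^{-2i\gamma}w)/\Psi(w)
\]
is holomorphic on $\Omega\cap H$. At every boundary point of this set, $\limsup|R|\le1$. Indeed, $|\Psi(w)|\to1$ at $\partial\Omega$; on $\partial H$ we have $e^{-2i\gamma}w=\bar w$; and $R\to e^{-2i\gamma}$ at $0$. Hence $|R|\le1$. Taking $w=re^{is}$ and $\gamma=(s+t)/2$ gives
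\[
|\Psi(re^{it})|\le|\Psi(re^{is})|\qquad(0<s<t<\pi,\ re^{is}\in\Omega).
\]
Therefore $\im(w\Psi'(w)/\Psi(w))\ge0$ when $\im w>0$. Taking reciprocals, $\im(z\Phi'(z)/\Phi(z))\le0$ when $\im z>0$. That is, $|\Phi(\rho e^{i\theta})|$ is nondecreasing in $\theta\in(0,\pi)$.

It follows that the boundary modulus of $\Phi$ is even and, off a null set, nondecreasing on $(0,\pi)$. By (F1) its distribution function is $f$, so it equals $e^{q(|t|)}$ almost everywhere. The bounded harmonic function $\log|\Phi(z)/z|$ is the Poisson integral of its boundary values, so it equals $\re F$. Since $\Phi'(0)>0$, we get $\Phi=\Phi_f$. This proves uniqueness.

Finally, fix $0<\theta<\pi$. Then $\theta+\im F(\rho e^{i\theta})$ is an argument of a point in the upper half-plane. It is continuous in $\rho$ and tends to $\theta$ as $\rho\to0$, so it stays in $(0,\pi)$. Letting $\rho\to1$ gives \eqref{C}. \qed

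\section{Proof of Theorem \ref{main}}\label{s:main}

We check \eqref{C} under each hypothesis, and then prove the two remaining conclusions. We shall use the following observation twice.
\begin{itemize}
\item[($*$)] A symmetric domain $D$ with $B(0,\mu)\subset D\subset B(0,M)\setminus[\mu,M]$ is simply connected.
\end{itemize}
Indeed, each point outside $D$ is joined to $[\mu,\infty)$ by a circular arc outside $D$.

\subsection{Hypothesis (a) implies \eqref{C}}\label{s:a}
Put $s=\theta/\pi$, $L=\log(4e/\alpha)>2$, and $\varphi(x)=f(\mu+(M-\mu)x)$ for $0\le x\le1$. Since $(\sin u)/u$ decreases on $(0,\pi]$ and $dr/r\le m\,dx$,
\[
P_f(\theta)\le\frac m\pi I,\qquad\text{where}\quad I=\int_0^1\log\frac{\varphi(x)+s}{|\varphi(x)-s|}\,dx .
\]
If $s\le\beta/2$, then $\varphi\ge\beta$ shows that the integrand is at most $2s/(\varphi-s)\le4s/\beta$.

If $s>\beta/2$, let $x_0=\min\{x\in[0,1]:\varphi(x)\ge s\}$. The secant slopes of $\varphi$ are at least $\alpha$, so $|\varphi(x)-s|\ge\alpha|x-x_0|$. Hence
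\[
I\le\int_0^1\log\frac{2}{\alpha|x-x_0|}\,dx\le\int_{-1/2}^{1/2}\log\frac2{\alpha|x|}\,dx=L .
\]
In both cases $I\le2Ls/\beta$. By (a), $P_f(\theta)\le 2mLs/(\pi\beta)\le\pi s=\theta$.

\subsection{Hypothesis (b) implies \eqref{C}}
Let $\Omega_n=X_n\setminus[\mu,M]$. This is a symmetric domain, and it is simply connected by ($*$). So $h_{\Omega_n}$ satisfies \eqref{C}, by Theorem~\ref{crit}. Brownian motion leaves $\Omega_n$ and $X_n$ at the same point unless it leaves $\Omega_n$ through $[\mu,M]$. Thus
\[
|h_{\Omega_n}-f_n|\le\varepsilon_n:=\omega_{\Omega_n}([\mu,M]).
\]
It suffices to show that $\varepsilon_n\to0$. For then $h_{\Omega_n}\to f$ almost everywhere, and Fatou's lemma gives \eqref{C} for $f$.

Take $n$ so large that $\kappa=\kappa_n>0$. Call $(r_k,r_{k+1})$ \emph{good} if $\psi_k,\psi_{k+1}>\kappa$. Let $G_n$ be the union of the good intervals and let $E_n=[\mu,M]\setminus G_n$. The length of $E_n$ is at most $2\sigma_n(M-\mu)/n$, which tends to $0$. Now $\omega_{\Omega_n}(E_n)$ is at most the harmonic measure of $E_n$ in the fixed larger domain $\C\setminus[\mu,\infty)$. That measure is absolutely continuous with respect to length, as the map $\sqrt{w-\mu}$ onto a half-plane shows. Hence $\omega_{\Omega_n}(E_n)\to0$.

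To reach a good interval $(r_k,r_{k+1})$ from $0$ within $\Omega_n$, a path must first meet one of the two segments $\{r_k<|w|<r_{k+1},\ \arg w=\pm\kappa/2\}$. By symmetry, consider the upper one. In the coordinate $x+iy=\log(w/r_k)$ it is the midline $y=\kappa/2$ of the rectangle
\[
0<x<\ell,\quad 0<y<\kappa,\qquad\text{where }\ell=\log(r_{k+1}/r_k)\le m/n .
\]
The sides $x=0$ and $x=\ell$ lie in $\partial\Omega_n\setminus G_n$. So a path from the midline that exits $\Omega_n$ through $G_n$ must leave the rectangle through an end $y=0$ or $y=\kappa$. The harmonic function
\[
4\kappa^{-2}\bigl((y-\kappa/2)^2+\ell^2-x^2\bigr)
\]
is nonnegative on the rectangle and at least $1$ on the ends, so it dominates their harmonic measure. On the midline it is at most $4\ell^2/\kappa^2$. The strong Markov property, applied at the first visit to any of these segments, gives $\omega_{\Omega_n}(G_n)\le4m^2/(n\kappa_n)^2\to0$. Thus $\varepsilon_n\to0$.

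\subsection{Local connectivity}
Under either hypothesis, Theorem~\ref{crit} now gives $f=h_\Omega$ with $\Omega=\Phi_f(\D)$. By \eqref{q}, $q$ is Lipschitz with constant $m/(\pi\alpha)$. So $q(|t|)$ has an absolutely convergent Fourier series, and $F$ and $\Phi_f$ extend continuously to $\overline\D$. By (F1), $\C\setminus\Omega$ is locally connected.

\subsection{Uniqueness among all bounded symmetric domains}
Let $D$ be bounded and symmetric with $h_D=f$. The compact support of $\omega_D$ lies in the annulus $\mu\le|w|\le M$. It meets every circle $|w|=r$ in this annulus, because $f$ is strictly increasing on $[\mu,M]$. By symmetry, $D$ misses $[\mu,M]$.

By (F3), the part $Z$ of $\partial D$ outside the annulus is polar, and the sets $B(0,\mu)\setminus Z$ and $\{|w|>M\}\setminus Z$ are connected. Neither meets $\partial D$. The first contains $0$, so it lies in $D$. The second is unbounded, so it misses $D$; as it is dense in $\{|w|\ge M\}$, we get $D\subset B(0,M)$.

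Thus the symmetric domain $D'=D\cup B(0,\mu)$ differs from $D$ by a polar set, and so $h_{D'}=f$. It is simply connected by ($*$). By Theorem~\ref{crit}, $D'=\Omega$. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
If $\alpha>0$, dividing \eqref{C} by $\theta$ and applying Fatou's lemma as $\theta\to0$ gives the necessary condition $\int_\mu^M\cot(\pi f(r)/2)\,dr/r\le\pi$. It fails for $f(r)=(r-\mu)/(M-\mu)$, however small $m$ is. So the jump at $\mu$ cannot simply be omitted from \cite[Theorem~1.1]{BW}.
\end{remark}

\section{A supplement: the uniqueness conjecture}\label{s:conj}

Barton and Ward conjectured the following statement \cite[Conjecture~6.1]{BW}. They proved it for simply connected domains and for disks with finitely many concentric slits. Our proof uses the idea of Baernstein's star function \cite{B}.

\begin{theorem}
If $D_1,D_2$ are bounded symmetric domains with $h_{D_1}=h_{D_2}$, then $D_1$ and $D_2$ differ by a polar set.
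\end{theorem}

\begin{proof}
For a bounded symmetric domain $D$, consider the extended Green function
\[
g(w)=\int\log|1-\zeta/w|\,d\omega_D(\zeta),\qquad w\ne0 .
\]
It is subharmonic and nonnegative, it is harmonic and positive in $D\setminus\{0\}$, and it vanishes off $D$ except on a polar set \cite[\S II.4]{ST}. Also $g(\bar w)=g(w)$. Put
\[
T(x,y)=\int_y^\pi g(e^{x+it})\,dt .
\]
This function is continuous, because $\int_y^\pi\log|1-\zeta e^{-x-it}|\,dt$ is jointly continuous in $(\zeta,x,y)$. We need three properties of $T$ on the strip $0\le y\le\pi$.

(i) \emph{Its boundary behavior depends only on $h_D$.} We have $T(x,\pi)=0$, and Jensen's formula gives $T(x,0)=\pi\int\log^+(|\zeta|e^{-x})\,d\omega_D$. For large $x$ we have $T=0$. As $x\to-\infty$, we have $T=(\pi-y)(\int\log|\zeta|\,d\omega_D-x)+o(1)$, uniformly in $y$.

(ii) \emph{$T(x,y)\le T(x,0)$, with equality if $e^{x+iy}\notin D$.} The inequality holds because $g\ge0$. If $e^{x+iy}\notin D$, the arc $\{e^{x+it}:0\le t\le y\}$ misses $D$, so $g=0$ almost everywhere on it.

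(iii) \emph{In the open strip, $T$ is subharmonic, and it is harmonic where $e^{x+iy}\in D$.} If $v(x,t)$ is smooth and even about $t=\pi$, then $v_t(x,\pi)=0$, and so
\[
\Delta\int_y^\pi v(x,t)\,dt=\int_y^\pi\Delta v(x,t)\,dt .
\]
Apply this to radial mollifications $v$ of $g(e^{x+it})$. As $T$ is odd about $y=\pi$, the integrals $\int_y^\pi v\,dt$ are the mollifications of $T$, and they converge to $T$ locally uniformly. The right side is nonnegative. If $e^{x+iy}\in D$, the compact arc $\{e^{x+it}:y\le t\le\pi\}$ lies in $D$. The right side then vanishes on a fixed neighborhood of $(x,y)$ for all sufficiently fine mollifications. This proves (iii).

Let $g_j,T_j$ correspond to $D_j$, and put $W=T_1-T_2$. By (i), $W$ vanishes on both edges of the strip and tends to $0$ at both ends. If $e^{x+iy}\notin D_2$, then (i) and (ii) give
\[
T_1(x,y)\le T_1(x,0)=T_2(x,0)=T_2(x,y).
\]
So $e^{x+iy}\in D_2$ throughout the open set $\{W>0\}$, and $W$ is subharmonic there by (iii). By the maximum principle this set is empty. Exchanging the indices gives $T_1=T_2$.

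Hence $g_1=g_2$ almost everywhere, and so everywhere, since both are subharmonic. As $D_j$ differs from $\{g_j>0\}$ by a polar set, the theorem follows.
\end{proof}

\end{document}
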